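\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Positivity of the spectral density]{Positivity of the spectral density\\ of the Wilson--Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wilson--Dirac operator, density of states, lower Wegner estimate, spectral shift function, lattice gauge theory}
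\subjclass{Primary 81T25; Secondary 47B80, 47A55, 82B44}

\begin{abstract}
We prove that in quenched $SU(N)$ lattice gauge theory the spectral density of the Hermitian Wilson--Dirac operator is bounded below near zero, uniformly in the volume. This holds at every coupling and for every supercritical mass except the central one. The parity-flavour condensate is therefore non-zero, as was conjectured by Golterman and Shamir. The proof rests on a lower Wegner estimate which needs neither monotonicity nor independence. The estimate also shows that a large class of finite range random operators have a positive density of states almost everywhere on the spectrum.
\end{abstract}

\maketitle

\section{Introduction}
Let $U$ be an $SU(N)$ gauge field on a four-dimensional lattice, distributed according to the Wilson action with inverse coupling $\beta$, and let $D$ be its Wilson--Dirac operator. Let $\nu$ be the mean eigenvalue distribution per site of the self-adjoint operator $H=\gamma_5(D-M)$. In the quenched theory of two flavours with bare mass $-M$ and twisted mass $\eta>0$, the order parameter for the breaking of parity and flavour is
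\begin{equation}\label{F:cond}
 \Pi(\eta)=\int\frac{2\eta}{\lambda^2+\eta^2}\,d\nu(\lambda).
\end{equation}
If $\nu$ has a continuous density $\rho$, then $\Pi(0+)=2\pi\rho(0)$. This is the Banks--Casher relation \cite{BC} for the condensate introduced by Aoki \cite{Ao}. The near-zero modes of $H$ also govern the residual breaking of chiral symmetry by domain wall fermions, for which we refer to the recent survey \cite{BlS}.

In 1998, Edwards, Heller and Narayanan \cite{EHN1,EHN2} found numerically that $\rho(0)$ is non-zero for a wide range of masses. In 2000, Berruto, Narayanan and Neuberger \cite{BNN} constructed gauge fields with localized exact zero modes, and argued that a dilute gas of such defects produces a density of almost zero modes. In 2003, Golterman and Shamir \cite{GS} proposed a picture of the quenched phase diagram in which $\rho(0)>0$ for every $\beta<\infty$ and every \emph{supercritical} mass, that is, for $0<M<8$. They also expected $\rho$ to be positive throughout the spectrum. In a fixed finite volume they deduced this from the existence of zero modes, but their passage to infinite volume is heuristic. To our knowledge, no lower bound for $\rho$ which is uniform in the volume has been published. A localized zero mode does give $\nu([-\eps,\eps])>0$. However, this argument prescribes many link variables to accuracy $\eps$, and the resulting bound is much smaller than $\eps$.

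For the Anderson model, a lower bound for the density of states was found in 1981 by Wegner \cite{We}; a complete proof is given by Hislop and M\"uller \cite{HM}. Gebert \cite{Ge} extended the bound to continuum operators. These arguments use a potential which increases with its independent random parameters. An operator depending on a gauge field has no such monotonicity, and the link variables are dependent.

In this note we prove that for $0<M<8$, $M\ne4$, there are $\delta>0$ and $C$ such that
\begin{equation}\label{F:main}
 \nu(B)\ge e^{-C(1+\beta)}|B|\quad\text{for all Borel sets }B\subset[-\delta,\delta].
\end{equation}
Here $|B|$ is Lebesgue measure. The bound holds for all $\beta\ge0$, in all large volumes and in infinite volume, and it keeps the condensate \eqref{F:cond} away from zero. It also excludes a decay of the density faster than exponential in $\beta$, which the fits in \cite{EHN2} had suggested. In infinite volume we show further that the density is positive almost everywhere on the spectrum, for all $0\le M\le8$, and that the condensate vanishes for $M\le0$ and $M\ge8$. The only mass for which we do not decide whether the condensate vanishes is $M=4$, where $H$ has an additional chiral symmetry. We claim no continuity of $\rho$.

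The notion which replaces monotonicity is that of a \emph{flexible} energy: an energy at which two periodic configurations have different integrated densities of states. As in \cite{We,HM}, we change the disorder in a large cube and compare a volume term with a boundary term. Near a flexible energy this gives a spectral shift of at least one, whatever the configuration outside the cube. By the Birman--Solomyak formula \cite{BS}, this shift is the integral of $\Tr(\dot H_s\,\delta(H_s-\lambda))$ along any path joining the two configurations. The integrand is bounded above by a multiple of the local density of states, regardless of the sign of $\dot H_s$. For the Wilson--Dirac operator, flexibility of zero comes from the lattice index theorem of Adams \cite{Ad}. That theorem does not cover $M=2$ and $M=6$, which we treat by a semiclassical estimate.

The general results are Corollary \ref{C:lower} and Proposition \ref{P:ae}. Their consequences for lattice gauge theory, including a bound for two dynamical flavours, are collected in Theorem \ref{T:main}.

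\section{Results}
Let $H_0,H_1$ be bounded self-adjoint operators whose difference has finite rank. Their spectral shift function $\xi_{H_1,H_0}$ is the integrable function for which $\Tr(f(H_1)-f(H_0))=\int f'\xi_{H_1,H_0}\,d\lambda$, $f\in C_c^\infty(\R)$. It satisfies $\xi_{H_2,H_0}=\xi_{H_2,H_1}+\xi_{H_1,H_0}$, and its modulus is at most the rank of $H_1-H_0$. For matrices, $\xi_{H_1,H_0}(\lambda)$ is the number of eigenvalues of $H_0$ below $\lambda$ minus that of $H_1$; see \cite[Chapter 8]{Ya}. Suppose that $H_s-H_0$, $0\le s\le1$, is a $C^1$ path of self-adjoint operators supported in a fixed finite-dimensional subspace. Then
\begin{equation}\label{F:BS}
 \int\varphi\,\xi_{H_1,H_0}\,d\lambda=\int_0^1\Tr\big(\dot H_s\varphi(H_s)\big)\,ds,\quad\varphi\in C_c^\infty(\R).
\end{equation}
For straight lines this is the formula of \cite{BS}; for general paths see \cite{Si,AS}.

Let $\T$ be $\Z^d$ or a discrete torus $\prod_\mu\Z/L_\mu\Z$, with the distance given by the maximum norm. Let $X$ be a connected smooth manifold without boundary, equipped with a smooth positive measure. For a finite set $\Lambda$ we denote the product measure on $X^\Lambda$ by $du$. To each $\omega\in X^\T$ we attach a self-adjoint operator $H_\omega$ on $\ell^2(\T;\C^n)$ with kernel
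\begin{equation}\label{F:kernel}
 H_\omega(x,x+y)=h_y\big((\omega_{x+z})_{|z|\le r}\big),\quad|y|\le r,
\end{equation}
all other entries being zero. Here $r\ge1$ is fixed, and the $h_y$ are bounded matrix-valued $C^1$ functions which do not depend on $\T$.

The \emph{density of states measure} of a translation invariant probability measure $\PP$ on $X^\T$ is
$$
 \nu(B)=\EE\tr\big(1_B(H_\omega)(0,0)\big).
$$
We write $\rho$ for the density of its absolutely continuous part. Let $\Lambda\subset\T$ be finite and let $K\subset X^\Lambda$ be compact. We say that $\PP$ \emph{dominates $\kappa$ on $K$} if the conditional law of $\omega_\Lambda$, given the other coordinates, is almost surely at least $\kappa1_K\,du$. We call $\PP$ \emph{full} if it dominates some $\kappa>0$ on every such $K$.

For a periodic $\alpha\in X^{\Z^d}$, let $\nu_\alpha$ be the density of states measure of the uniform law on the translates of $\alpha$. Comparison of moments shows that $\nu_\alpha$ is the weak limit of the eigenvalue counting measures per site of the compressions of $H_\alpha$ to growing cubes. We call $E\in\R$ \emph{flexible} if there are periodic $\alpha^0,\alpha^1$ such that
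\begin{equation}\label{F:flex}
 \nu_{\alpha^0}\big((-\infty,E)\big)>\nu_{\alpha^1}\big((-\infty,E]\big).
\end{equation}
The set $F$ of flexible energies is open and does not depend on $\PP$.

For a cube $\Lambda$, let $\Lambda^+$ be its $r$-neighbourhood, let $\Lambda^-$ be the set of points whose $r$-neighbourhood lies in $\Lambda$, and let $\chi$ be the projection onto $\ell^2(\Lambda^+;\C^n)$. We say that $\T$ is \emph{large} if it is $\Z^d$ or if all its sides exceed a constant depending only on the cubes in use and on $r$.

\begin{lemma}\label{L:shift}
Let $E$ be flexible. There are an open interval $I\ni E$, a cube $\Lambda$ and non-empty open sets $O_0,O_1\subset X^\Lambda$ with the following property. If $\T$ is large, if $\omega^0,\omega^1\in X^\T$ agree outside $\Lambda$, and if $\omega^j_\Lambda\in O_j$ for $j=0,1$, then
$$
 \xi_{H_{\omega^1},H_{\omega^0}}\ge1\quad\text{almost everywhere on }I.
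$$
\end{lemma}
\begin{proof}
By \eqref{F:flex} there are $\delta,a>0$ such that
$$
 \nu_{\alpha^0}\big((-\infty,E-2\delta)\big)>\nu_{\alpha^1}\big((-\infty,E+2\delta]\big)+2a.
$$
Let $\Lambda$ have side $\ell$, and let $A_\omega$ be the compression of $H_\omega$ to $\Lambda^-$. It depends only on $\omega_\Lambda$. For large $\ell$, the number of eigenvalues of $A_{\alpha^0}$ in $(-\infty,E-2\delta)$ exceeds the number of eigenvalues of $A_{\alpha^1}$ in $(-\infty,E+2\delta]$ by at least $a\ell^d$. Put $I=(E-\delta,E+\delta)$ and
$$
 O_j=\{\omega_\Lambda:\|A_\omega-A_{\alpha^j}\|<\delta\}.
$$
By the min-max principle, $\xi_{A_{\omega^1},A_{\omega^0}}\ge a\ell^d$ on $I$.

The compression $A'$ of $H_{\omega^j}$ to the complement of $\Lambda^+$ is the same for $j=0$ and $j=1$. Every non-zero entry of $H_{\omega^j}-(A_{\omega^j}\oplus0\oplus A')$ has its row or its column in $\Lambda^+\setminus\Lambda^-$. This difference therefore has rank at most $2n|\Lambda^+\setminus\Lambda^-|\le C\ell^{d-1}$. By additivity of the spectral shift function,
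$$
 \xi_{H_{\omega^1},H_{\omega^0}}\ge a\ell^d-2C\ell^{d-1}\quad\text{almost everywhere on }I,
$$
and it remains to take $\ell$ large.
\end{proof}

\begin{prop}\label{P:local}
Let $I$ and $\Lambda$ be as in Lemma \ref{L:shift}. There are a compact set $K\subset X^\Lambda$ and $c>0$ with the following property. Let $\T$ be large, fix any configuration outside $\Lambda$, and write $H_u$ for the operator with $\omega_\Lambda=u$. Then
\begin{equation}\label{F:local}
 \int_K\Tr\big(\chi1_B(H_u)\big)\,du\ge c|B|\quad\text{for all Borel sets }B\subset I.
\end{equation}
\end{prop}
\begin{proof}
The sets $O_0$ and $O_1$ are disjoint, and $X^\Lambda$ is connected. Join a point $u_0\in O_0$ to a point $u_1\in O_1$ by an embedded smooth arc, and extend its velocity to a compactly supported vector field. The flow $g_s$ of this field satisfies $g_1u_0=u_1$. Choose a relatively compact neighbourhood $O\subset O_0$ of $u_0$ with $g_1O\subset O_1$, and let $K$ be the closure of $\bigcup_{0\le s\le1}g_sO$.

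For $u\in O$ let $V_s=\frac d{ds}H_{g_su}$. By \eqref{F:kernel} and self-adjointness, $V_s=\chi V_s\chi$. We first assume that
\begin{equation}\label{F:speed}
 \|V_s\|\le C,
\end{equation}
with $C$ independent of $u$, $s$ and the outside configuration. This is automatic if $X$ is compact. Then $V_s\le C\chi$. For $0\le\varphi\in C_c^\infty(I)$, Lemma \ref{L:shift} and \eqref{F:BS} give
$$
 \int\varphi\,d\lambda\le\int_0^1\Tr\big(V_s\varphi(H_{g_su})\big)\,ds\le C\int_0^1\Tr\big(\chi\varphi(H_{g_su})\big)\,ds.
$$
We integrate over $u\in O$. The Jacobians of $g_s$ are bounded below on $O$, so that
$$
 \vol(O)\int\varphi\,d\lambda\le C'\int_K\Tr\big(\chi\varphi(H_u)\big)\,du.
$$
This is an inequality between two finite measures on $I$, and it yields \eqref{F:local}.

For non-compact $X$ we arrange \eqref{F:speed} as follows. In the proof of Lemma \ref{L:shift}, replace $\alpha^1$ by $\alpha^0$ at the sites of $\Lambda$ within distance $2r$ of its complement. This changes $A_{\alpha^1}$ by an operator of rank $O(\ell^{d-1})$, so that proof is unaffected. With this choice of $\Lambda$ and $O_j$, we can take $u_0$ and $u_1$ equal at those sites, and the flow can be chosen to move only the other coordinates. The entries of $V_s$ then depend only on $g_su\in K$, and \eqref{F:speed} follows from compactness.
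\end{proof}

\begin{cor}\label{C:lower}
Let $J\subset F$ be compact. There are $c>0$ and finitely many compact sets $K_i\subset X^{\Lambda_i}$ with the following property. If $\T$ is large and $\PP$ dominates $\kappa$ on each $K_i$, then $\nu(B)\ge c\kappa|B|$ for all Borel sets $B\subset J$.
\end{cor}
\begin{proof}
Let $B\subset I$, and let $\PP$ dominate $\kappa$ on $K$. Translation invariance and \eqref{F:local} give
$$
 |\Lambda^+|\,\nu(B)=\EE\Tr\big(\chi1_B(H_\omega)\big)\ge c\kappa|B|.
$$
Finitely many such intervals $I$ cover $J$.
\end{proof}

At the energies which are not flexible, $\nu$ can be compared with the density of states of a translation invariant operator.

\begin{prop}\label{P:ae}
Let $\T=\Z^d$, let $\PP$ be full, and let $\alpha$ be a constant configuration. Then $\rho>0$ almost everywhere on $F\cup\sigma(H_\alpha)$, and this set contains all but finitely many points of $\supp\nu$. In particular, $\rho>0$ almost everywhere on $\supp\nu$.
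\end{prop}
\begin{proof}
On $F$ the positivity follows from Corollary \ref{C:lower}. Let $E<E'$ be two points outside $F$. The failure of \eqref{F:flex} at both points implies that, for every periodic $\omega$,
$$
 \nu_\omega([E,E'])\ge\nu_\alpha((E,E')),\qquad\nu_\omega((E,E'))\le\nu_\alpha([E,E']).
$$
Restrict a random configuration to a cube of side $p$ and extend it periodically to $\omega^{(p)}$. The moments of $\EE\,\nu_{\omega^{(p)}}$ tend to those of $\nu$, so these measures converge weakly to $\nu$. By the portmanteau theorem,
\begin{equation}\label{F:rigid}
 \nu([E,E'])\ge\nu_\alpha((E,E')),\qquad\nu((E,E'))\le\nu_\alpha([E,E']).
\end{equation}

Almost every $E\notin F$ is a limit from the right of points $E'\notin F$. The first inequality in \eqref{F:rigid} and the Lebesgue differentiation theorem give $\rho\ge\rho_\alpha$ almost everywhere outside $F$, where $\rho_\alpha$ is the density of the absolutely continuous part of $\nu_\alpha$.

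The ordered eigenvalues $\lambda_1(k),\dots,\lambda_n(k)$ of the symbol of $H_\alpha$ are Lipschitz functions on the dual torus. The spectrum $\sigma(H_\alpha)$ is the union of their ranges, and $\nu_\alpha$ is the sum of their distributions. Let $J$ be a compact interval in the interior of the range of $\lambda_j$. There is an open tube of parallel segments along each of which $\lambda_j$ crosses $J$. On each segment the preimage of a Borel set $B\subset J$ has length at least $|B|/\operatorname{Lip}(\lambda_j)$. Hence $\rho_\alpha>0$ almost everywhere on $\sigma(H_\alpha)$, which proves the first assertion.

By the second inequality in \eqref{F:rigid}, a component of $\R\setminus\sigma(H_\alpha)$ contains at most two points of $\supp\nu\setminus F$. There are at most $n+1$ components.
\end{proof}

We now turn to gauge fields. Let $d=4$, $N\ge2$, and let $X=SU(N)^4$ carry the normalized Haar measure. A configuration is a family of link variables $U_\mu(x)\in SU(N)$. On $\ell^2(\T;\C^4\otimes\C^N)$ define
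$$
 (T_\mu\psi)(x)=U_\mu(x)\psi(x+e_\mu),\quad c_\mu=\frac{T_\mu+T_\mu^*}2,\quad s_\mu=\frac{T_\mu-T_\mu^*}{2i}.
$$
Let $\gamma_1,\dots,\gamma_5$ be anticommuting Hermitian involutions of $\C^4$, and put
$$
 W=\sum_{\mu=1}^4(1-c_\mu),\qquad D=W+i\sum_{\mu=1}^4\gamma_\mu s_\mu,\qquad H=\gamma_5(D-M).
$$
The operator $H$ has the form \eqref{F:kernel} with $r=1$ and $n=4N$. For $\mu\ne\mu'$, the product $T_\mu T_{\mu'}T_\mu^*T_{\mu'}^*$ is multiplication by the plaquette variables $U_P$. The \emph{Wilson measure} on a torus has density proportional to $e^{-\beta S}$, where
$$
 S=\sum_P\Big(1-\frac1N\operatorname{Re}\tr U_P\Big).
$$
On $\Z^4$ this name will mean any translation invariant Gibbs state of the same action. A link lies in six plaquettes, and each term of $S$ takes values in $[0,2]$. Therefore
\begin{equation}\label{F:dom}
 \text{the Wilson measure dominates }e^{-48\beta|\Lambda|}\text{ on }X^\Lambda.
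\end{equation}

Put $\delta_M=\min_{0\le j\le4}|M-2j|$ and $\lambda_M=4+|4-M|$. The operators $c_\mu-i\gamma_\mu s_\mu$ are unitary, so $\|H\|\le\lambda_M$. For $U=1$ on $\Z^4$, the symbol of $H$ has eigenvalues $\pm e(k)$, each of multiplicity $2N$, where
\begin{equation}\label{F:symbol}
\begin{split}
 e(k)^2&=\Big(\sum_\mu(1-\cos k_\mu)-M\Big)^2+\sum_\mu\sin^2k_\mu\\
 &=\sum_{A\subset\{1,2,3,4\}}(2|A|-M)^2\prod_{\mu\in A}\frac{1-\cos k_\mu}2\prod_{\mu\notin A}\frac{1+\cos k_\mu}2.
\end{split}
\end{equation}
The second equality holds because both sides are affine in each $\cos k_\mu$ and agree when all the cosines are $\pm1$. Thus the free spectrum is $\{\delta_M\le|\lambda|\le\lambda_M\}$. We also note a symmetry on $\Z^4$: conjugation by $(-1)^{x_1+\dots+x_4}$ turns $H$ at mass $M$ into $-H$ at mass $8-M$.

The following lemma is a version of the gap estimates of \cite{HJL,Ne}.

\begin{lemma}\label{L:gap}
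There is $C=C(N,M)$ with the following property. If $\|U_P-1\|\le\eps$ for all but $j$ plaquettes, then the spectral projection of $H^2$ for $(-\infty,\delta_M^2-C\eps)$ has rank at most $Cj$.
\end{lemma}
\begin{proof}
Let $Y_A$ be the ordered product of the four factors $(1\mp T_\mu)/2$, with the minus sign for $\mu\in A$. Summing over one factor at a time, we get $\sum_AY_A^*Y_A=1$. Hence $H^2\ge\delta_M^2+R$, where
$$
 R=H^2-\sum_A(2|A|-M)^2Y_A^*Y_A.
$$
This is a fixed polynomial in the $T_\mu^{\pm1}$ with matrix coefficients. By \eqref{F:symbol} it vanishes when the $T_\mu$ commute. It is therefore a finite sum of terms, each of which contains a factor $T_\mu T_{\mu'}T_\mu^*T_{\mu'}^*-1$. So $R$ is the sum of an operator of norm at most $C\eps$ and an operator of rank at most $Cj$. The min-max principle completes the proof.
\end{proof}

We shall compare $U=1$ with a field of small constant curvature. Let first $N=2$. Let $p$ be a large power of two, $b=2\pi/p^2$ and $\tau=\diag(1,-1)$. Define a periodic configuration on $\Z^4$ by
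\begin{equation}\label{F:flux}
 U_1=U_3=1,\qquad U_2(x)=e^{ib\tau x_1},\qquad U_4(x)=e^{ib\tau x_3}.
\end{equation}
Put $\Omega_1(x)=e^{-2\pi i\tau x_2/p}$, $\Omega_3(x)=e^{-2\pi i\tau x_4/p}$ and $\Omega_2=\Omega_4=1$. For $\theta\in[0,2\pi]^4$ the operators $T_\mu$ preserve the finite-dimensional space of fields satisfying
$$
 \psi(x+pe_\mu)=e^{i\theta_\mu}\Omega_\mu(x)\psi(x),\quad\mu=1,\dots,4.
$$
Let $H(\theta)$ be the restriction of $H$ to this space. By Bloch theory, the density of states measure of \eqref{F:flux} is $p^{-4}$ times the average over $\theta$ of the eigenvalue counting measure of $H(\theta)$.

The field \eqref{F:flux} consists of the parallel transports, along links of length $1/p$, of the connection $2\pi i\tau(y_1\,dy_2+y_3\,dy_4)$. This connection lives on an $SU(2)$ bundle of topological charge $Q=2$ over the unit torus, and $H(0)$ is the corresponding lattice operator. We use the theorem of Adams \cite{Ad}, of which other proofs are given in \cite{Ku,Ym}. It states that for a fixed smooth $SU(N)$ connection of charge $Q$ on the four-torus, a fixed $M\in(0,8)\setminus\{2,4,6\}$, and all sufficiently small lattice spacings, the lattice operator is invertible and
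\begin{equation}\label{F:Adams}
 -\tfrac12\Tr\sgn H(0)=I(M)\,Q.
\end{equation}
Here $I(M)=1,-3,3,-1$ on the intervals $(0,2)$, $(2,4)$, $(4,6)$, $(6,8)$ respectively, up to a common sign fixed by the choice of $\gamma_5$.

For the field \eqref{F:flux}, the next lemma shows that the left hand side of \eqref{F:Adams} has not yet jumped when $M$ reaches $2$. Its proof contains a special case of Melin's inequality \cite{Me}, which we derive directly.

\begin{lemma}\label{L:two}
If $p$ is large, then $H(\theta)$ is invertible for all $\theta$ and all $M\in[1,2]$.
\end{lemma}
\begin{proof}
The two colour components decouple. On each of them $T_1T_2=e^{ih}T_2T_1$ and $T_3T_4=e^{ih}T_4T_3$, where $h=\pm b$, and the other pairs commute. For a smooth function $f(k)=\sum_{m\in\Z^4}\hat f(m)e^{im\cdot k}$ put
$$
 \Op(f)=\sum_m\hat f(m)\,e^{-ih(m_1m_2+m_3m_4)/2}\,T_1^{m_1}T_2^{m_2}T_3^{m_3}T_4^{m_4}.
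$$
This operator is self-adjoint for real $f$. Multiplying two such series and expanding the phase, we obtain
\begin{equation}\label{F:Moyal}
 \Op(f)\Op(g)=\Op(fg)-\tfrac{ih}2\Op(\{f,g\})+O(b^2)
\end{equation}
in norm, uniformly in $\theta$. Here $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g+\partial_3f\,\partial_4g-\partial_4f\,\partial_3g$. For real $f$ and $g$, positivity of $Z^*Z$ with $Z=\Op(f)\pm i\Op(g)$ now gives
\begin{equation}\label{F:unc}
 \Op(f^2+g^2)\ge b\Op(\{f,g\})-O(b^2).
\end{equation}

Let $w(k)=\sum_\mu(1-\cos k_\mu)-2$ and $\Phi=w+w^2+\sum_\mu\sin^2k_\mu$. The function $\Phi$ has an expansion like \eqref{F:symbol}, with coefficients $(2|A|-2)(2|A|-1)$. These vanish for $|A|=1$ and are positive otherwise. So $\Phi\ge0$, and its only zeros are the four points $\pi e_\mu$. Near the first of them,
$$
 \Phi(\pi e_1+y)=\tfrac12y_1^2+\tfrac32(y_2^2+y_3^2+y_4^2)+O(|y|^4).
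$$
By the Morse lemma, $\Phi=f_1^2+\dots+f_4^2$ near this point, where $f_1$ has linear part $y_1/\sqrt2$ and $f_\mu$ has linear part $\sqrt{3/2}\,y_\mu$ for $\mu>1$. At the point itself,
$$
 \{f_1,f_2\}+\{f_3,f_4\}=\tfrac12(\sqrt3+3)>2.3.
$$
The other three zeros give the same value.

Choose smooth real functions with $\zeta_0^2+\dots+\zeta_4^2=1$, such that for $\mu\ge1$ the function $\zeta_\mu$ is supported in the Morse chart at $\pi e_\mu$ and equals one near that point. Then $\Phi$ is the sum of the square of $\zeta_0\sqrt\Phi$ and the squares of the Morse coordinates multiplied by their cut-offs. Applying \eqref{F:unc} to these squares in pairs, with $g=0$ for the first one, we get
$$
 \Op(\Phi)\ge b\Op(q)-O(b^2),
$$
where $q$ is a fixed smooth function which exceeds $2.3$ at the zeros of $\Phi$. For some constant $C$ the function $q+C\Phi-2.3$ is strictly positive, hence the square of a smooth function. By \eqref{F:Moyal}, $\Op(q)\ge2.3-C\Op(\Phi)-O(b)$. Thus $(1+Cb)\Op(\Phi)\ge2.3\,b-O(b^2)$. Using \eqref{F:Moyal} again, we conclude that for small $b$
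\begin{equation}\label{F:Melin}
 (W-2)+(W-2)^2+\sum_\mu s_\mu^2\ge2.2\,b.
\end{equation}

Suppose now that $(D-M)\psi=0$, $\|\psi\|=1$, with $M\in[1,2]$. The real part of $\langle\psi,(D-M)\psi\rangle=0$ gives $\langle\psi,(W-M)\psi\rangle=0$. We have
$$
 H^2=(W-M)^2+\sum_\mu s_\mu^2+\gamma_1\gamma_2[s_1,s_2]+\gamma_3\gamma_4[s_3,s_4]+i\sum_\mu\gamma_\mu[W,s_\mu].
$$
All the commutators are $O(b)$, so $\|s_\mu\psi\|=O(b^{1/2})$. By \eqref{F:Moyal}, $[W,s_1]=\pm ib\,c_1s_2+O(b^2)$, and similarly for the other indices. Hence $\|[W,s_\mu]\psi\|=O(b^{3/2})$. Each of $[s_1,s_2]$ and $[s_3,s_4]$ is a sum of four terms of norm $|e^{ib}-1|/4$, so its norm is at most $b$. Therefore
$$
 \|(W-M)\psi\|^2+\sum_\mu\|s_\mu\psi\|^2\le2b+O(b^{3/2}).
$$
Put $t=2-M\in[0,1]$. The expectation in $\psi$ of the left hand side of \eqref{F:Melin} equals
$$
 t^2-t+\|(W-M)\psi\|^2+\sum_\mu\|s_\mu\psi\|^2\le2b+O(b^{3/2}).
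$$
For small $b$ this contradicts \eqref{F:Melin}.
\end{proof}

\begin{prop}\label{P:flex}
Let $N\ge2$ and $0<M<8$. Every energy in $(-\delta_M,\delta_M)$ is flexible. The energy $0$ is also flexible for $M=2$ and $M=6$.
\end{prop}
\begin{proof}
Let $E$ be one of these energies. For $U=1$ the density of states measure has no atom at $E$ and gives mass $2N$ to $(-\infty,E)$. It is enough to find a periodic field with no atom at $E$ and a different mass. We may assume that $N=2$, because the embedding $SU(2)\subset SU(N)$ only adds $N-2$ free colour components.

Let $|E|<\delta_M$, so that $M\ne2,4,6$. The field \eqref{F:flux} has $\|U_P-1\|\le b$. By Lemma \ref{L:gap}, for large $p$ the operator $H$ has no spectrum in $[-|E|,|E|]$, and the same is then true of every $H(\theta)$. The number of eigenvalues of $H(\theta)$ below $E$ thus equals the number of negative eigenvalues of $H(0)$. By \eqref{F:Adams}, the mass of $(-\infty,E)$ is $4+2I(M)p^{-4}\ne4$.

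Let $M=2$ and $E=0$. By Lemma \ref{L:two} and continuity, there is no atom at zero and the mass of $(-\infty,0)$ is the same as for $M=1$. The case $M=6$ follows from the symmetry $M\mapsto8-M$.
\end{proof}

With two flavours of dynamical Wilson quarks, the weight $e^{-\beta S}$ on a torus is multiplied by $(\det H)^2$. This factor is non-zero for generic constant diagonal links, so the weight can be normalized. Its zeros destroy \eqref{F:dom}, but the inequality \eqref{F:local} can still be used.

\begin{prop}\label{P:sea}
Let $J\subset F$ be compact, and let $\nu_2$ be the density of states measure of the two-flavour theory on a large torus. There are $C$ and $k$, depending only on $N$, $M$ and $J$, such that
$$
 \nu_2(B)\ge e^{-C(1+\beta)}|B|^k\quad\text{for all Borel sets }B\subset J.
$$
\end{prop}
\begin{proof}
By compactness it suffices to treat $B\subset I$, with $I$ and $\Lambda$ as in Proposition \ref{P:local}. Fix the configuration outside $\Lambda$ and let $f(u)=\det H_u$. Almost surely $f\not\equiv0$. Only $4N|\Lambda^+|$ rows of $H_u$ depend on $u$, and they do so affinely in the real coordinates of the links. Hence $f$ belongs to a fixed finite-dimensional space of real analytic functions on the compact connected manifold $X^\Lambda$.

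A non-zero function in this space vanishes to finite order at every point. By compactness of $X^\Lambda$ and of the unit sphere of the space, and by van der Corput's sublevel set lemma, there are $C_1$ and $k_1$ such that
$$
 \vol\{u:|f(u)|\le\eps\max|f|\}\le C_1\eps^{1/k_1},\quad\eps>0.
$$
The integrand in \eqref{F:local} is at most $4N|\Lambda^+|$. So, if $\eps=(c_1|B|)^{k_1}$ with a small constant $c_1$, this sublevel set contributes at most $c|B|/2$ to the integral. On its complement the conditional density of $u$ is at least $e^{-48\beta|\Lambda|}\eps^2$. It follows that
$$
 |\Lambda^+|\,\nu_2(B)\ge\tfrac12c\,e^{-48\beta|\Lambda|}(c_1|B|)^{2k_1}|B|.\qedhere
$$
\end{proof}

We can now state the main theorem.

\begin{thm}\label{T:main}
Let $N\ge2$ and $\beta\ge0$. Let $\nu$ be the density of states measure of $H=\gamma_5(D-M)$ under the $SU(N)$ Wilson measure, and let $\Pi$ be the condensate \eqref{F:cond}.

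{\rm(i)} Let $0<M<8$, $M\ne4$. There are $\delta>0$ and $C$, depending only on $N$ and $M$, such that on $\Z^4$ and on every torus with sides at least $C$,
$$
 \nu(B)\ge e^{-C(1+\beta)}|B|\quad\text{for all Borel sets }B\subset[-\delta,\delta].
$$
In particular, $\Pi(\eta)\ge\pi e^{-C(1+\beta)}$ for $0<\eta\le\delta$. On the same tori, the two-flavour theory satisfies $\nu_2(B)\ge e^{-C(1+\beta)}|B|^k$ for these sets $B$, with $k=k(N,M)$.

{\rm(ii)} Let $0\le M\le8$. On $\Z^4$ the support of $\nu$ is the whole interval $[-\lambda_M,\lambda_M]$, where $\lambda_M=4+|4-M|$, and $\rho>0$ almost everywhere on it.

{\rm(iii)} Let $M\le0$ or $M\ge8$. On $\Z^4$ we have $\Pi(\eta)\to0$ as $\eta\to0$.
\end{thm}
\begin{proof}
(i) The set $F$ is open, so by Proposition \ref{P:flex} it contains an interval $[-\delta,\delta]$. Apply Corollary \ref{C:lower} with \eqref{F:dom}, and Proposition \ref{P:sea}. For the bound on $\Pi$, restrict the integral \eqref{F:cond} to $[-\eta,\eta]$.

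(ii) By Proposition \ref{P:flex}, the set $F$ and the free spectrum together cover $[-\lambda_M,\lambda_M]$. Apply Proposition \ref{P:ae} and the bound $\|H\|\le\lambda_M$.

(iii) By symmetry we may assume that $M\le0$. If $\|H\psi\|\le\eps\|\psi\|$, then
$$
 \langle\psi,W\psi\rangle\le\operatorname{Re}\langle\psi,(D-M)\psi\rangle\le\eps\|\psi\|^2.
$$
So the ranges of $1_{[-\eps,\eps]}(H)$ and $1_{(\eps,\infty)}(W)$ intersect trivially. The mean trace per site is a finite trace on the von Neumann algebra of covariant operators, and hence
$$
 \nu([-\eps,\eps])\le\EE\tr\big(1_{[0,\eps]}(W)(0,0)\big)\le e\,\EE\tr\big(e^{-W/\eps}(0,0)\big).
$$
Expanding $e^{-tW}=e^{-4t}\exp(t\sum_\mu c_\mu)$ in lattice paths, we see that the last trace is at most its value for $U=1$, which is $O(\eps^2)$. Thus $\Pi(\eta)=O(\eta\log(1/\eta))$.
\end{proof}

\medskip

For $M\ne2,4,6$ the dependence on $\beta$ in (i) has the right order. Indeed, let $\delta<\delta_M$ and let the torus have even sides and $V$ sites. By Lemma \ref{L:gap}, there is $\eps>0$ such that $\nu([-\delta,\delta])$ is at most a constant times the probability that a given unit hypercube contains a plaquette with $\|U_P-1\|>\eps$. The Wilson measure is reflection positive in lattice hyperplanes. By the chessboard estimate \cite{FILS}, this probability is at most the $V$-th root of the probability that every unit hypercube contains such a plaquette. In that event $S\ge cV$. Restricting all links to a small neighbourhood of the identity bounds the partition function below by $(Ce^{c\beta/2})^{-V}$. Hence $\nu([-\delta,\delta])\le C'e^{-c\beta/2}$.

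The gauge action enters the lower bound for $\nu$ only through translation invariance and \eqref{F:dom}. The bound therefore holds for every bounded translation invariant action of finite range, and no improvement of the action within this class removes the near-zero modes. For domain wall fermions with a continuous fifth direction, $\sgn H$ is replaced by $\tanh(LH)$, where $L$ is proportional to the length of that direction. The mean violation of chiral symmetry is measured by $\int(1-\tanh^2L\lambda)\,d\nu(\lambda)$. By (i) this is at least $c/L$ for $L\ge1$, so it does not decay exponentially in $L$ at any coupling.

Proposition \ref{P:ae} applies to other non-monotone models as well. One example is the lattice Schr\"odinger operator with potential $\sum_yv(x-y)\omega_y$, where $v$ is finitely supported and may change sign. Here the $\omega_y$ are independent, take values in a bounded open interval, and have a common density which is locally bounded below on it. Another example is the magnetic Laplacian on $\Z^d$ with independent link phases whose common density is bounded below. In both cases the density of states is positive almost everywhere on the spectrum.

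Finally, flexibility cannot be dropped from Corollary \ref{C:lower}. Let $X$ be the open unit disc with the uniform law, and let $H_\omega$ be the direct sum of the independent matrices $\left(\begin{smallmatrix}0&\omega_x\\ \bar\omega_x&0\end{smallmatrix}\right)$. Then $\rho(\lambda)=2|\lambda|$ on $[-1,1]$. Zero is not flexible here because the spectrum is symmetric for every configuration. The Wilson--Dirac operator has such a symmetry at $M=4$, which is why our method does not bound its condensate.

\end{document}
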